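\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title{Blocking rigidity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices or edges of a graph \textbf{blocks} rigidity in $\R^d$ if its deletion leaves a graph that is not generically rigid in $\R^d$. Blocking global rigidity is defined in the same way. Jord\'an and Whiteley asked whether the minimum size of a blocking set can be determined efficiently, and the four resulting problems were recently settled for $d=2$ by Cong, Xu and Zhao. We settle them in all higher dimensions. Both vertex problems can be solved in randomized time $n^{O(d^2)}$, and the order of the exponent is optimal under the randomized Exponential Time Hypothesis. Both edge problems are NP-hard for every $d\ge3$, although one of them is polynomial in the plane. The algorithm also applies to other properties that follow from high connectivity.
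\end{abstract}

\section{Introduction}

In a \emph{blocking problem} we look for a smallest set of elements whose deletion destroys every structure of a given kind. Blocking the spanning trees of a graph by edges is the minimum cut problem, and blocking the bases of a matroid is its natural generalization. Bern\'ath and Pap \cite{BP} blocked the minimum cost arborescences of a digraph in polynomial time, and Bern\'ath and Kir\'aly \cite{BK} did the same for unions of a fixed number of arborescences. The latter paper singles out rigidity matroids as a class for which the complexity of blocking was unknown.

A \textbf{framework} in $\R^d$ is a graph $G=(V,E)$ with a map $p:V\to\R^d$. It is \textbf{globally rigid} if every map that gives the same edge lengths is congruent to $p$, and \textbf{rigid} if this holds in a neighbourhood of $p$. If $p$ is \textbf{generic}, meaning that its coordinates are algebraically independent, then both properties depend only on $G$ and $d$ \cite{AR,GHT}, and we attribute them to the graph. For $d=1$ rigidity is connectivity, so the following are the $d$-dimensional forms of computing vertex- and edge-connectivity.

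\begin{problem}[\textbf{Blocking rigidity by vertices}]\label{p:v}
Given a non-complete graph $G$, find a smallest vertex set $S$ such that $G-S$ is not rigid in $\R^d$.
\end{problem}

\begin{problem}[\textbf{Blocking rigidity by edges}]\label{p:e}
Given a graph $G$ with at least two vertices, find a smallest edge set $F$ such that $G-F$ is not rigid in $\R^d$.
\end{problem}

Each problem has a \textbf{global version}, with global rigidity in place of rigidity. Jord\'an and Whiteley \cite[p.~1671]{JW} asked whether one can decide in polynomial time if a graph stays rigid, or globally rigid, after deleting any set of fewer than $k$ vertices, or edges, where $k$ is part of the input. These are the decision forms of our four problems. Cong, Xu and Zhao \cite{CXZ} answered the question in the plane: Problem \ref{p:e} is NP-hard and the other three problems are polynomial. Their algorithms use a count over the components of the plane rigidity matroid, together with the combinatorial characterization of global rigidity in the plane. These tools are special to $d=2$. For $d\ge4$, not even a deterministic polynomial test of rigidity is known.

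Our main result is that no characterization is needed for the vertex problems. In time $n^{O(d^2)}$, using only network flows and enumeration, we construct a list of vertex sets that contains optimal solutions of Problem \ref{p:v} and of its global version (Theorem \ref{t:main}). Hence both are solvable in randomized polynomial time in every fixed dimension, and in deterministic polynomial time whenever the property itself has a deterministic polynomial test. The method works for every graph property that satisfies three simple axioms. A result of separate interest is used in the proof: there are only polynomially many separators that leave at least three components and exceed the connectivity by at most a constant (Theorem \ref{t:shred}).

Two lower bounds complete the answer. Problem \ref{p:e} and its global version are NP-hard for each $d\ge3$ (Theorem \ref{t:edge}), so the planar algorithm for the global version has no analogue in space unless $\mathrm P=\mathrm{NP}$. Moreover, under the Exponential Time Hypothesis (ETH), the exponent $O(d^2)$ for the vertex problems cannot be replaced by $o(d^2)$ (Theorem \ref{t:eth}).

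Section \ref{s:body} collects what we need about graphs assembled from rigid pieces, and Section \ref{s:shred} treats separators. The algorithm is derived in Section \ref{s:block}. Its outline resembles that of \cite{BK}: an optimal solution either can be found by enumeration, or is described by just two vertex sets and can be found by cut computations. The lower bounds are proved in Section \ref{s:hard}.

\subsection{Notation}

Graphs are simple unless they are called multigraphs, and $n$ is the number of vertices of the input graph. We write $N(v)$ for the set of neighbours of $v$, and $E(X,Y)$ for the set of edges between disjoint sets $X$ and $Y$. The graph $G+K(X)$ is obtained from $G$ by turning $X$ into a clique. A graph is \textbf{$c$-connected} if it has more than $c$ vertices and cannot be disconnected by deleting fewer than $c$ of them.

Rigidity always refers to $\R^d$, and $D=\binom{d+1}2$. A \textbf{motion} of $(G,p)$ is a map $\mu:V\to\R^d$ with $\langle \mu(u)-\mu(v),p(u)-p(v)\rangle=0$ for every edge $uv$. An \textbf{infinitesimal isometry} is an affine map $\R^d\to\R^d$ with skew-symmetric linear part. These maps form a space of dimension $D$, and their compositions with $p$ are the \textbf{trivial} motions. A graph with at least $d+1$ vertices is rigid if and only if it has only trivial motions for some $p$ whose image affinely spans $\R^d$, and in that case the same holds for every generic $p$ \cite{AR}.

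The next lemma lists standard facts; see \cite{JW,Tan} for background. Parts (b) and (c) hold both with and without the words in parentheses.

\begin{lemma}\label{l:std}
\begin{enumerate}[(a)]
\item Globally rigid graphs are rigid, and rigid graphs are connected. Adding edges preserves both rigidity and global rigidity.
\item If $G[X]$ and $G+K(X)$ are (globally) rigid, then so is $G$.
\item Let $|N(v)|\ge d+1$. If $G-v$ is (globally) rigid, then so is $G$. The converse holds if $N(v)$ is a clique.
\item The union of two globally rigid graphs with at least $d+1$ common vertices is globally rigid.
\end{enumerate}
\end{lemma}

We also use two sufficient conditions for global rigidity.

\begin{thm}[Vill\'anyi \cite{Vil}]\label{t:vil}
Every $d(d+1)$-connected graph is globally rigid.
\end{thm}

\begin{thm}[Tanigawa \cite{Tan}]\label{t:tan}
If $G$ has at least $d+3$ vertices and $G-v$ is rigid for every vertex $v$, then $G$ is globally rigid.
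\end{thm}

\section{Bodies, bars and hinges}\label{s:body}

We certify rigidity by placing all vertices at the corners of a simplex. This device goes back to Whiteley \cite{Wh}, and the following lemma is a special case of the results on rigid partitions in \cite{KLM}; see also \cite{LNPR}. Suppose that the vertex set of $G$ is covered by cliques, called \textbf{bodies}, and is coloured with $0,\dots,d$. For $i\ne j$, two bodies are \textbf{$ij$-adjacent} if some edge whose ends have colours $i$ and $j$ has an end in each of them.

\begin{lemma}\label{l:col}
Suppose that every body contains all colours and that, for all $i\ne j$, the $ij$-adjacency graph on the bodies is connected. Then $G$ is rigid.
\end{lemma}

\begin{proof}
Take affinely independent points $p_0,\dots,p_d$, place the vertices of colour $i$ at $p_i$, and let $\mu$ be a motion. The edges between colours $i$ and $j$ form a connected graph on the union of these two colour classes, so $\langle\mu(v),p_i-p_j\rangle$ is constant on this union. If $u$ and $v$ have colour $i$, then $\mu(u)-\mu(v)$ is therefore orthogonal to every $p_i-p_j$, and hence is zero. Thus $\mu$ comes from a motion of the complete graph on $p_0,\dots,p_d$, and it is trivial.
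\end{proof}

The first application bounds the contact between two globally rigid pieces.

\begin{lemma}\label{l:two}
Let $V(H)=A\cup B$, where $H[A]$ and $H[B]$ are globally rigid and have at least $d+1$ vertices each. If the edge set $E(A-B,B-A)$ has maximum degree at most $d$ and covers at least $4d^2$ vertices, then $H$ is globally rigid.
\end{lemma}

\begin{proof}
By Lemma \ref{l:std}(b,c), we may turn $A$ and $B$ into cliques and enlarge each clique by $d+2$ new vertices of its own. By Theorem \ref{t:tan}, it suffices to show that $H-v$ is now rigid for every $v$.

Take a minimal subset of $E(A-B,B-A)$ that covers the same vertices. It consists of vertex-disjoint stars with at most $d$ edges each and at least $2d^2$ edges in total. At least $d(2d-1)$ of these edges remain in $H-v$. Collect the remaining stars into groups, closing a group as soon as it has at least $d$ edges. A group has at most $2d-1$ edges, so we can complete $d$ groups, numbered $0,\dots,d-1$. In group $i$, give colour $i$ to the centres and use each of the other $d$ colours on a leaf. Use the new vertices to put all colours into both cliques, and colour the rest arbitrarily. The two cliques are $ij$-adjacent for all $i<j$, so Lemma \ref{l:col} applies.
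\end{proof}

The rest of this section is needed only for the lower bounds. A \textbf{body graph} is a union of cliques, the bodies, and of further edges, the \textbf{bars}, each joining two different bodies. A non-empty intersection of two bodies is a \textbf{joint}. We require that no vertex lies in three bodies, that the bars and joints are pairwise vertex-disjoint, and that each body has at least $d+1$ \textbf{private} vertices, lying in no bar or joint. Joints are allowed only if $d\ge3$, and each of them must be a \textbf{hinge}, with $d-1$ vertices, or a \textbf{broken hinge}, with $d-2$ vertices. The \textbf{scheme} is the multigraph on the bodies that has one edge for each bar, $D-1$ parallel edges for each hinge, and $D-3$ parallel edges for each broken hinge.

Apart from the broken hinge, the next lemma belongs to the theory of Tay and Whiteley \cite{Tay,Wh,JJ}. For the global rigidity of body-hinge graphs, see \cite{JKT}.

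\begin{lemma}\label{l:body}
Let $G$ be a body graph.
\begin{enumerate}[(a)]
\item If there is at most one broken hinge and the scheme has $D$ edge-disjoint spanning trees, then $G$ is rigid.
\item Suppose that there is no broken hinge, and that a non-empty proper subset $X$ of the bodies is incident with fewer than $D|X|$ edges of the scheme. Then every generic framework of $G$ has a non-trivial motion that vanishes on the bodies outside $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Index the trees as $T_{ij}$, where $0\le i<j\le d$. If there is a broken hinge, then at least three trees avoid its edges. Let three of them be $T_{01},T_{02},T_{12}$, and colour the broken hinge with $3,\dots,d$. For each hinge, choose a tree $T_{ij}$ that avoids its edges, and colour the hinge with the $d-1$ colours other than $i$ and $j$. Colour the ends of each bar in $T_{ij}$ with $i$ and $j$. Use the private vertices to put all colours into every body, and colour the rest arbitrarily. If $T_{ij}$ uses an edge of a joint, then this joint contains colour $i$ or $j$. Hence any two bodies adjacent in $T_{ij}$ are $ij$-adjacent, and Lemma \ref{l:col} applies.

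(b) Assign an unknown infinitesimal isometry to each body in $X$, and zero to the other bodies. To obtain a motion, we need one linear equation for each bar incident with $X$. For a hinge incident with $X$ we need the two isometries to agree on the hinge. This takes at most $D-1$ equations, because some non-zero infinitesimal isometry vanishes on any given $d-1$ points. There are $D|X|$ unknowns, so a non-zero solution exists. The resulting motion is non-zero but vanishes on a body, so it is not trivial.
\end{proof}

\section{Near-minimum shredders}\label{s:shred}

Call a vertex set $Z$ a \textbf{shredder} of $G$ if $G-Z$ has at least three components. A graph can have exponentially many minimum separators, as two cliques joined by a perfect matching show. In contrast, the shredders whose size equals the connectivity are few, and they can be found efficiently from systems of disjoint paths \cite{CT,Jor}. We need to allow an additive excess.

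\begin{thm}\label{t:shred}
Let $t\ge0$ be an integer. A $\kappa$-connected graph has at most $(n+1)^{9t+3}$ shredders of size at most $\kappa+t$, and they can be listed in time $n^{O(t+1)}$.
\end{thm}

\begin{proof}
For each pair of non-adjacent vertices, fix a system of $\kappa$ internally disjoint paths between them. Let $Z$ be a shredder with $|Z|\le\kappa+t$. Choose vertices $x_1,x_2,x_3$ in distinct components $C_1,C_2,C_3$ of $G-Z$.

Every path in the system for $x_i,x_j$ has an inner vertex in $Z$. Call the path \textbf{good} if it has exactly one, and \textbf{bad} otherwise. If $b$ paths are bad, then $(\kappa-b)+2b\le\kappa+t$, so $b\le t$. The set $U_{ij}$ of vertices on the good paths therefore satisfies
\[
U_{ij}\subseteq C_i\cup C_j\cup Z,\qquad |Z-U_{ij}|\le(\kappa+t)-(\kappa-b)\le2t.
\]
For $U=U_{12}\cap U_{13}\cap U_{23}$ we get $U\subseteq Z$ and $|Z-U|\le6t$. Thus $Z$ is determined by three vertices, at most $t$ paths from each of the three systems, and at most $6t$ further vertices. We try all these choices and keep the sets that are shredders of the required size.
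\end{proof}

\section{Blocking by vertices}\label{s:block}

Let $\cP$ be a class of graphs closed under isomorphism, and let $c$ be a positive integer. We call $\cP$ \textbf{$c$-stable} if it has the following properties.
\begin{enumerate}[(S1)]
\item Every member of $\cP$ is connected, and every $c$-connected graph is in $\cP$.
\item The class is closed under adding edges. If $G[X]$ is $c$-connected and $G+K(X)\in\cP$, then $G\in\cP$.
\item If $N(v)$ is a clique with at least $c$ vertices, then $G\in\cP$ if and only if $G-v\in\cP$.
\end{enumerate}
By Lemma \ref{l:std} and Theorem \ref{t:vil}, the rigid graphs and the globally rigid graphs form $c$-stable classes with $c=d(d+1)$. We call them the \textbf{rigidity classes}, and always use this value of $c$ for them.

A \textbf{blocker} of $G$ is a vertex set $S$ with $G-S\notin\cP$. If $G$ is non-complete and has connectivity $\kappa$, then every separator is a blocker by (S1). So a minimum blocker $S$ satisfies
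\begin{equation}\label{e:kappa}
|S|\le\kappa\le n-2.
\end{equation}

We first describe the graph that remains after deleting a blocker. A \textbf{split} of a graph $H$ is a pair $(A,B)$ such that
\[
A\cup B=V(H),\qquad |A-B|\ge c,\qquad |B-A|\ge c,\qquad H+K(A)+K(B)\notin\cP.
\]
Its \textbf{interface} consists of $A\cap B$ and the ends of the edges in $E(A-B,B-A)$.

\begin{lemma}\label{l:struct}
Let $\cP$ be $c$-stable, and let $H\notin\cP$ have at least one vertex. Then $H$ has
\begin{enumerate}[(i)]
\item a vertex of degree less than $3c$, or
\item a shredder of size less than $2c$, or
\item a split whose interface has at most $c^2$ vertices.
\end{enumerate}
For the rigidity classes, the bound in (iii) can be replaced by $4c$.
\end{lemma}

\begin{proof}
Suppose that (i) and (ii) fail. Then $H$ has more than $c$ vertices, and it is not $c$-connected by (S1). So it has a separator $T$ with $|T|<c$, and $H-T$ has exactly two components, $A_0$ and $B_0$. The degree bound gives $|A_0|,|B_0|>2c$. Both components are $c$-connected, since a separator of size less than $c$ in one of them would form, together with $T$, a shredder as in (ii).

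Let $A$ consist of $A_0$ and the vertices of $T$ that have at least $c$ neighbours in $A_0$. Define $B$ from $B_0$ in the same way. Every vertex of $T$ has more than $2c$ neighbours outside $T$, so $A\cup B=V(H)$. The graphs $H[A]$ and $H[B]$ are $c$-connected, and two applications of (S2) show that $(A,B)$ is a split. An interface vertex in $B_0$ is adjacent to a vertex of $T-B$, and each vertex of $T-B$ has at most $c-1$ neighbours in $B_0$. The same holds for $A_0$ and $T-A$. As $T-A$ and $T-B$ are disjoint, the interface has at most $|T|+|T|(c-1)<c^2$ vertices.

Now let $\cP$ be a rigidity class, so that $H$ is not globally rigid. The graphs $H[A]$ and $H[B]$ are globally rigid by Theorem \ref{t:vil}. Enlarge $A$ and $B$ to maximal sets that induce globally rigid subgraphs. Lemma \ref{l:std}(d) gives $|A\cap B|\le d$, so $|A-B|$ and $|B-A|$ exceed $2c-d\ge c$. By Lemma \ref{l:std}(b), the new pair is a split. By maximality and Lemma \ref{l:std}(c), the set $E(A-B,B-A)$ has maximum degree at most $d$. It therefore covers fewer than $4d^2$ vertices, by Lemma \ref{l:two}. The interface has at most $4d^2+d\le4c$ vertices.
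\end{proof}

Exponentially many blockers may lead to case (iii), but we will not have to distinguish between those with the same interface. For disjoint sets $J,X,Y\subseteq V$, a \textbf{$(J,X,Y)$-cut} is a set $S\subseteq V-(J\cup X\cup Y)$ such that $G-S-J-E(X,Y)$ has no path from $X$ to $Y$. Such a set always exists, and a smallest one can be found by one maximum flow computation.

\begin{lemma}\label{l:cut}
Let $\cP$ be $c$-stable, and suppose that $G-S$ has a split whose interface has at most $t$ vertices. Then there are disjoint sets $J,X,Y$ of total size at most $t+2c$ such that $S$ is a $(J,X,Y)$-cut and every $(J,X,Y)$-cut is a blocker.
\end{lemma}

\begin{proof}
Let $(A,B)$ be the split and put $J=A\cap B$. Let $X$ be the union of the interface vertices in $A-B$ and an arbitrary $c$-element subset of $A-B$. Choose $Y\subseteq B-A$ in the same way. Then $E(A-J,B-J)=E(X,Y)$, so $S$ is a $(J,X,Y)$-cut. Consider the graph
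\[
C=G[J\cup X\cup Y]+K(J\cup X)+K(J\cup Y).
\]
It is obtained from $(G-S)+K(A)+K(B)$ by deleting the vertices outside $J\cup X\cup Y$ one at a time. At each step, the neighbours of the deleted vertex form a clique that contains $X$ or $Y$. Hence $C\notin\cP$ by (S3).

Let $S'$ be any $(J,X,Y)$-cut. Let $U$ be the set of vertices reachable from $X$ in $G-S'-J-E(X,Y)$, and put $A'=U\cup J$ and $B'=V-S'-U$. Then $A'\cap B'=J$, $X\subseteq A'$, $Y\subseteq B'$, and $E(A'-J,B'-J)=E(X,Y)$. So $(G-S')+K(A')+K(B')$ reduces to the same graph $C$ by deletions of the same kind, and it is not in $\cP$ by (S3). Since $\cP$ is closed under adding edges, $G-S'\notin\cP$.
\end{proof}

The three cases of Lemma \ref{l:struct} can now be combined into the main theorem.

\begin{thm}\label{t:main}
Let $G$ be a non-complete graph on $n$ vertices.
\begin{enumerate}[(a)]
\item Given $c$, one can construct in deterministic time $n^{O(c^2)}$ a list of vertex sets that contains a minimum blocker of $G$ for every $c$-stable class.
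\item Given $d$, one can construct in deterministic time $n^{O(d^2)}$ a list that contains optimal solutions of Problem \ref{p:v} and of its global version.
\end{enumerate}
\end{thm}

\begin{proof}
Put $t=c^2$ in (a), and put $c=d(d+1)$ and $t=4c$ in (b). Compute the connectivity $\kappa$ of $G$. The list consists of
\begin{enumerate}[(1)]
\item the sets that differ from some $N(v)$ in fewer than $6c$ vertices;
\item the sets obtained by omitting fewer than $2c$ vertices from a shredder of size at most $\kappa+2c$;
\item one smallest $(J,X,Y)$-cut for each triple of disjoint sets of total size at most $t+2c$.
\end{enumerate}
By Theorem \ref{t:shred}, it can be constructed in time $n^{O(c+t)}$. Let $S$ be a minimum blocker, and apply Lemma \ref{l:struct} to $G-S$.

In case (i), some vertex $v$ has $|N(v)-S|<3c$. Since $|S|\le\kappa\le|N(v)|$ by \eqref{e:kappa}, we also have $|S-N(v)|<3c$, so $S$ occurs in (1). (This treatment of a vertex of small degree is the one used in the plane in \cite{CXZ}.)

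In case (ii), let $T$ be the shredder of $G-S$. Then $S\cup T$ is a shredder of $G$ of size at most $\kappa+2c$, so $S$ occurs in (2).

In case (iii), take the triple given by Lemma \ref{l:cut}. The cut listed for it in (3) is a blocker of size at most $|S|$, so it is a minimum blocker.
\end{proof}

It remains to test $G-S$ for each set $S$ on the list. Rigidity and global rigidity have randomized polynomial tests that never accept a graph without the property \cite{GHT}. Repeating each test often enough gives the following.

\begin{cor}\label{c:alg}
Problem \ref{p:v} and its global version can be solved with high probability in time $n^{O(d^2)}$. For each fixed $d$, the following problem is in RP: given $G$ and $k$, decide whether $G$ stays (globally) rigid after deleting any set of fewer than $k$ vertices. It is in P if and only if testing (global) rigidity in $\R^d$ is in P.
\end{cor}

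The ``only if'' part is the case $k=1$. In particular, the deterministic rigidity test in the recent preprint \cite{Det} makes the algorithm for Problem \ref{p:v} deterministic for $d=3$.

Here is an application outside rigidity. A graph is \textbf{$\ell$-linked} if it has at least $2\ell$ vertices and any $\ell$ disjoint pairs of vertices can be joined by vertex-disjoint paths.

\begin{cor}
For fixed $\ell\ge1$, one can find in polynomial time a smallest vertex set whose deletion from a given non-complete graph leaves a graph that is not $\ell$-linked.
\end{cor}

\begin{proof}
The property can be tested in polynomial time \cite{RS}, so it suffices to show that it is $11\ell$-stable. Every $10\ell$-connected graph is $\ell$-linked \cite{TW}, which gives (S1). For (S2), take a linkage in $G+K(X)$ and shortcut each path between its first and last vertex in $X$. Each path now meets $X$ in nothing, in a single vertex, or in one edge. After the single vertices are deleted, $G[X]$ is still $10\ell$-connected, so the edges can be replaced by disjoint paths in it. For (S3), a path through $v$ can be shortcut, and a path that should end at $v$ can be routed to a neighbour of $v$ outside the given pairs and then extended.
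\end{proof}

\section{Hardness of blocking}\label{s:hard}

Both reductions start from \textsc{Clique} and pass through Hall's condition, as does the classical hardness proof for shortest circuits in transversal matroids \cite{McC}. We encode Hall's condition by tree packings, and leave a gap wide enough for Theorem \ref{t:tan} to handle global rigidity as well.

Consider a bipartite graph with classes $L$ and $R$ and no isolated vertices, and let $\Gamma(F)$ be the set of neighbours of $F\subseteq L$. Take integers $1\le a<D$ and $1\le w\le D/2$, and capacities $b:R\to\{1,\dots,w\}$. The value of a function on a set means the sum of its values. A \textbf{bundle} of size $j$ consists of $j$ parallel arcs. We build a digraph $M$, starting from the node set $L\cup\{r\}$.
\begin{itemize}
\item For each $x\in L$, add a bundle $rx$ of size $D-a$.
\item For each $y\in R$, with neighbours $x_1,\dots,x_g$, add new nodes $z_1,\dots,z_g$, called the \textbf{nodes of $y$}, and put $z_0=r$. For $i=1,\dots,g$, add bundles $x_iz_i$ and $z_{i-1}z_i$ of size $w$ and a bundle $rz_i$ of size $D-2w$. Call $z_g$ the \textbf{end} of $y$, and add one more bundle $rz_g$, of size $b(y)$.
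\end{itemize}
For $h:L\to\{0,\dots,a\}$, let $M_h$ be obtained from $M$ by adding $a-h(x)$ \textbf{light} arcs $rx$ for each $x\in L$.

\begin{lemma}\label{l:hall}
\begin{enumerate}[(a)]
\item If $F\subseteq L$ and $h(F)>b(\Gamma(F))$, then some node set $X$ with $r\notin X$ and $X\cap L=F$ is incident with fewer than $D|X|$ arcs of $M_h$.
\item Suppose that $0\le s\le\min_y b(y)$ and that $h(F)+s\le b(\Gamma(F))$ for every non-empty $F\subseteq L$. Then, after deleting at most $s$ arcs from $M_h$, the underlying multigraph has $D$ edge-disjoint spanning trees.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node set $X$ with $r\notin X$, let $e(X)$ be the number of arcs incident with $X$, and let $\delta(X)$ be the number of arcs leaving $X$. Summing the in-degrees gives
\begin{equation}\label{e:slack}
e(X)-D|X|=\delta(X)+\sum\{b(y):\text{the end of $y$ is in }X\}-h(X\cap L).
\end{equation}
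For (a), let $X$ consist of $F$ and the nodes of all $y\in\Gamma(F)$. No arc leaves $X$, so \eqref{e:slack} is negative.

For (b), suppose that $X$ contains a neighbour of $y$ in $L$ or a node of $y$. From there we can reach the end of $y$ along bundles of size $w$ whose heads are nodes of $y$. Either the end of $y$ is in $X$, or one of these bundles leaves $X$. In both cases $y$ contributes at least $b(y)$ to \eqref{e:slack}, and no arc is counted for two different $y$. So \eqref{e:slack} is at least $b(\Gamma(F))-h(F)$ if $F=X\cap L$ is non-empty, and at least $\min_yb(y)$ for every other non-empty $X$. After the deletion we thus still have $e(X)\ge D|X|$.

The digraph $M_h-r$ is acyclic and has in-degrees at most $D$, so every non-empty subset $Y$ of its nodes spans at most $D(|Y|-1)$ arcs. Take a partition of the nodes of $M_h$ into $t+1$ parts, and let $X$ be the union of the parts that do not contain $r$. At least $D|X|-D(|X|-t)=Dt$ of the remaining arcs join different parts. This is the condition of Tutte and Nash-Williams for $D$ edge-disjoint spanning trees \cite{Tut}.
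\end{proof}

Let $(Q,q)$ be an instance of \textsc{Clique}. We may assume that $4\le q\le|V(Q)|$ and that $Q$ has no isolated vertices. Put $m=\binom q2$. If $Q$ has no clique of size $q$, then
\begin{equation}\label{e:noclique}
\text{any $j\le q$ vertices of $Q$ induce at most $m-1-(q-j)$ edges.}
\end{equation}
For $j=q$ this is the assumption. For $j<q$ it follows from $m-\binom j2=j+\dots+(q-1)\ge q-j+1$.

\begin{thm}\label{t:edge}
Fix $d\ge3$. Given a graph $G$ and an integer $k$, it is NP-hard to distinguish the case where deleting some $k$ edges makes $G$ non-rigid from the case where $G$ stays globally rigid after deleting any set of at most $k$ edges. In particular, Problem \ref{p:e} and its global version are NP-hard.
\end{thm}

\begin{proof}
Let $L=E(Q)$. Let $R$ consist of two copies of each vertex of $Q$, adjacent to the incident edges, and of $2m-2q-1$ further elements, adjacent to all of $L$. Take $a=4$, $w=2$, $b\equiv2$ and $k=4m-1$. If a non-empty set $F\subseteq L$ covers $j$ vertices of $Q$, then
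\begin{equation}\label{e:cap}
b(\Gamma(F))=4m-2+4(j-q).
\end{equation}
Since $D\ge6$, all bundles of $M$ have size between $2$ and $D-2$.

The body graph $G$ has a body for each node of $M_0$ and a bar for each light arc. A bundle of size $i$ is replaced by a \textbf{chain}, that is, a path of $D-i$ hinges through $D-i-1$ new bodies. Every body receives $k+d(d+1)+2$ private vertices. The construction takes polynomial time.

Suppose that $F$ is the edge set of a clique of size $q$. Delete $k$ of the $4m$ bars at the bodies in $F$, and let $h(x)$ count the bars deleted at $x$. Then $h(F)>b(\Gamma(F))$ by \eqref{e:cap}. Take the set $X$ from Lemma \ref{l:hall}(a), and add to it the inner bodies of all chains incident with it. Replacing a bundle of size $i$ by its chain adds $D-i-1$ bodies and
\[
(D-i)(D-1)-i=D(D-i-1)
\]
edges of the scheme. So the enlarged set satisfies the hypothesis of Lemma \ref{l:body}(b), and the remaining graph is not rigid.

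Suppose now that there is no such clique. Let $E'$ be a set of at most $k$ edges and let $v$ be a vertex. By Theorem \ref{t:tan}, it suffices to show that $G-E'-v$ is rigid. What remains of each body is $d(d+1)$-connected. By Theorem \ref{t:vil} and Lemma \ref{l:std}(b) we can restore its edges, and so assume that $E'$ consists of bars. Let $h(x)$ count the bars deleted at $x$. Then $h(F)\le\min\{4|F|,4m-1\}$, and we claim that
\[
h(F)+2\le b(\Gamma(F))\qquad\text{for every non-empty }F\subseteq L.
\]
If $F$ covers more than $q$ vertices, this follows from \eqref{e:cap} and $h(F)\le4m-1$. Otherwise it follows from \eqref{e:noclique}, \eqref{e:cap} and $h(F)\le4|F|$. Thus Lemma \ref{l:hall}(b) applies with $s=2$.

If $v$ is an end of a remaining bar, delete the corresponding light arc from $M_h$. If $v$ lies in a hinge, which now becomes broken, delete two arcs from the corresponding bundle. Take $D$ edge-disjoint spanning trees of the resulting multigraph. We turn them into spanning trees of the scheme of $G-E'-v$. A tree that uses a bundle takes one edge from every joint of its chain. A tree that avoids the bundle takes one edge from every joint but one.

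At least $D-i$ trees avoid an intact bundle of size $i$, so we can arrange that each of its $D-i$ hinges is skipped by some tree. At least $D-i+2$ trees avoid the damaged bundle, so there we can arrange in addition that three trees skip the broken hinge. The new trees can therefore be chosen edge-disjoint, and $G-E'-v$ is rigid by Lemma \ref{l:body}(a).
\end{proof}

For the second reduction we use the fact that, under ETH, \textsc{Clique} cannot be solved in time $f(q)|V(Q)|^{o(q)}$ for any computable function $f$ \cite{CHKX}.

\begin{thm}\label{t:eth}
Let $d$ be part of the input. Then Problem \ref{p:v} and its global version are NP-hard. Under ETH, neither can be solved in time $f(d)\,n^{o(d^2)}$ for any computable $f$. Under the randomized ETH, the same holds for randomized algorithms.
\end{thm}

\begin{proof}
Let $d$ be the least integer with $D\ge6q$, so that $d^2=O(q)$. Let $L$ consist of six copies of each edge of $Q$, and let $R$ consist of $q-1$ elements adjacent to all of $L$. Take $a=1$ and $w=3q$. One element of $R$ gets capacity $3q-1$ and the others get $3q$, so $b(R)=6m-1$.

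The graph $G$ has a body for each node of $M$ and a bar for each arc of $M$; there are no light arcs and no joints. Every body receives $|L|+2q+d+2$ private vertices. In addition, for each vertex of $Q$ we add two new vertices, its \textbf{keys}, to the body $r$. If $x\in L$ is a copy of $uv$, we add four new vertices to the body $x$ and join them by a matching of \textbf{key edges} to the keys of $u$ and $v$. The construction is deterministic and takes polynomial time. It suffices to prove that, in both versions, the optimum is at most $2q$ exactly when $Q$ has a clique of size $q$.

If such a clique exists, delete its $2q$ keys. Let $F$ consist of the $6m$ copies of its edges, and apply Lemma \ref{l:hall}(a) with $h\equiv1$. No remaining key edge meets a body of the resulting set $X$. Hence the motion given by Lemma \ref{l:body}(b) for the graph without key edges is also a motion when they are present. The remaining graph is neither rigid nor globally rigid.

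Suppose that there is no such clique. By Theorem \ref{t:tan}, it suffices to show that $G-S$ is rigid whenever $|S|\le2q+1$. Suppose that $j$ vertices of $Q$ lose both of their keys and that $S$ contains $s$ vertices other than keys. Then $j\le q$ and
\[
s\le2(q-j)+1\le3q-1.
\]
Call $x\in L$ \textbf{anchored} if $S$ contains no vertex of the body $x$, no end of a bar between $r$ and $x$, and not all four keys joined to $x$. Put $h(x)=0$ if $x$ is anchored and $h(x)=1$ otherwise. A vertex other than a key is relevant to at most one $x$ in this definition. So \eqref{e:noclique} gives
\begin{equation}\label{e:demand}
h(L)+s\le6\bigl(m-1-(q-j)\bigr)+2s\le6m-4<b(R).
\end{equation}

If $x$ is anchored, then the bodies $r$ and $x$ are joined in $G-S$ by $D$ disjoint edges, namely $D-1$ bars and a key edge. They induce a rigid subgraph by Lemma \ref{l:body}(a). By Lemma \ref{l:std}(a,b), adding a new bar between unused private vertices of these two bodies does not affect whether the graph is rigid. Add such a bar for each anchored $x$, and then discard all key edges. We get a body graph whose scheme is $M_h$ with at most $s$ arcs deleted. It is rigid by \eqref{e:demand}, Lemma \ref{l:hall}(b) and Lemma \ref{l:body}(a). Hence $G-S$ is rigid.
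\end{proof}

\section{Conclusion}

Together with \cite{CXZ}, our results classify the four problems of Jord\'an and Whiteley in every dimension $d\ge2$. Blocking by vertices is, up to polynomial reductions, no harder than testing the property. Blocking by edges is NP-hard, with the single exception of global rigidity in the plane, which is polynomial.

The algorithm uses randomness only in the rigidity tests, and by Corollary \ref{c:alg} removing it is equivalent to derandomizing those tests. We have not tried to optimize the constant in the exponent, and it would be useful to have a practical algorithm for $d=3$. We also do not know whether the exponent $O(c^2)$ for general $c$-stable classes can be lowered to $O(c)$.

\end{document}
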